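\documentclass[prd,aps,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mm}{M_{\min}}

\begin{document}

\title{Sharp third law and energy bounds for Einstein-Born-Infeld black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass formula divides Einstein-Born-Infeld black holes of charge $Q$ and scale field $b$ into two families, and only those with $b|Q|>1/2$ can have zero temperature. We determine when that state can be reached in finite time, with full back-reaction, by matter whose mass-to-charge ratio is at least $\sigma$. In spherical symmetry an extremal horizon has a regular or trapped interior if and only if $\sigma<\sigma_c$, where $\sigma_c$ is given explicitly by the mass formula. The threshold tends to $\sqrt3/2$ as $b|Q|\to1/2$ and exceeds $1$ whenever $b|Q|\geq1$. Thus Reall's third law, which holds for $\sigma=1$ in Einstein-Maxwell theory, fails for every large black hole and every finite $b$. The same is true for large charges in any nonlinear theory with a concave constitutive relation. We also obtain the sharp spherical replacement of the Gibbons-Hull inequality, $M>|Q|-c/b$ with $c\approx0.097$. Without symmetry no threshold exists: for every $\sigma$, every static exterior with positive Hawking mass at its boundary, including extremal and overcharged ones, extends to smooth initial data on $\mathbb{R}^3$. These effects are caused by the small black holes of the family $b|Q|\leq1/2$.
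\end{abstract}

\maketitle

\section{Introduction}

Christodoulou and Ruffini expressed the energy of a black hole in terms of its charge and irreducible mass \cite{CR}, and their formula was extended to nonlinear electrodynamics in Ref.~\cite{PMRR}. Pereira and Rueda \cite{PR} applied it to the Born-Infeld (BI) theory \cite{BI}. They showed that it separates two families of black holes. For $b|Q|\leq1/2$ the irreducible mass can be arbitrarily small. For $b|Q|>1/2$ there is a state of minimum energy and zero temperature, and they found that thermal emission of neutral particles needs an infinite time to reach it. The critical charge had appeared in Ref.~\cite{Oliveira}. Russo and Townsend have since classified the static solutions of all causal theories \cite{RT1}, and have shown that small extremal holes can in principle discharge large ones \cite{RT2}. Static thin shells and overcharging by test bodies were studied in Refs.~\cite{Eiroa,Penafiel}.

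The third law of black hole mechanics \cite{BCH,Israel} is a statement about all processes, and its status is now well understood in Einstein-Maxwell theory. It is violated by thin shells \cite{FH} and, as Kehle and Unger proved, by regular matter with a large charge-to-mass ratio \cite{KU1,KU2}. On the other hand, the local mass-charge inequality of Gibbons and Hull implies $M\geq|Q|$ \cite{GH}. Reall proved, with no symmetry assumption, that under this inequality an extremal Reissner-Nordstr\"om horizon has no compact interior, so that it cannot form in collapse \cite{Reall}. A proof in spherical symmetry and a study of sharpness are given in Ref.~\cite{Sharp}. Reall's argument uses the supersymmetry of the extremal solution. It does not apply to extremal BI holes, which have $M<|Q|$.

The aim of this work is to solve the corresponding problem for the BI theory. Let $\sigma$ be a lower bound on the mass-to-charge ratio of the matter, so that $\sigma=1$ is the hypothesis of Refs.~\cite{GH,Reall}. We find the exact value of $\sigma$ at which the third law starts to hold in spherical symmetry (Theorem~1), and the exact lower bound on the energy at given charge for $\sigma\leq1$ (Theorem~2). We then show that neither survives without symmetry, for any $\sigma$ (Theorem~3). We know of no earlier result of these types for nonlinear electrodynamics.

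The article is organized as follows. Section~\ref{any} sets up the mass decomposition in the presence of matter. Sections~\ref{nogo} and \ref{dust} give an obstruction to interiors and a construction of interiors, both for a general nonlinear theory. Section~\ref{bi} analyzes the BI mass formula. Section~\ref{third} treats zero temperature and Sec.~\ref{least} the least energy. Section~\ref{many} drops spherical symmetry, and Sec.~\ref{disc} discusses the results.

We use $c=G=1$ and signature $(-+++)$. Subscripts $r$, $q$ and $\chi$ denote derivatives.

\section{Mass decomposition with charged matter for any nonlinear theory}
\label{any}

We consider purely electric fields. A theory is then specified by its energy density $h(|D|)/4\pi$, where $D$ is the displacement and $E=h'(D)$ is the electric field. We assume that $h$ is smooth and even, with
\begin{equation}
h(0)=0,\qquad h''(0)=1,\qquad h''>0,\qquad h'''\leq0\quad(D\geq0).
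\label{class}
\end{equation}
The Maxwell and BI theories belong to this class. Define
\begin{equation}
\cM(r,q)=\frac r2+\int_r^\infty s^2h(q/s^2)\,ds,\qquad
G(r,q)=2\cM_r=1-2r^2h(q/r^2).
\end{equation}
The mass formula of Ref.~\cite{PMRR} is $M=\cM(2M_{irr},Q)$. The static solution with mass $M$ and charge $Q$ is
\begin{equation}
-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=\frac2r\,[\cM(r,Q)-M],
\end{equation}
and the temperature of a horizon is proportional to $G/r$.

For $q>0$ we have $G_q<0$ and $G_r=4r(Dh'-h)>0$, and $G\to1$ as $r\to\infty$. Let $r_e(q)$ be the zero of $G(\cdot,q)$ if there is one, and $r_e(q)=0$ otherwise. Then $\cM(\cdot,q)$ decreases for $r<r_e(q)$ and increases for $r>r_e(q)$. We denote its infimum by $\Mm(q)$. When $r_e(q)>0$, the solution of mass $\Mm(q)$ is the extremal black hole, with horizon radius $r_e(q)$.

Now let $(\gamma,K,D)$ be initial data with no magnetic field. The constraint equations give the energy, momentum and charge densities of the matter:
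\begin{equation}
16\pi\mu=\mathrm{Scal}_\gamma+(\mathrm{tr}K)^2-|K|^2-4h(|D|),\qquad
8\pi j=\mathrm{div}K-d\,\mathrm{tr}K,\qquad 4\pi\rho=\mathrm{div}D.
\label{constraints}
\end{equation}
For $\sigma>0$ we call the data \emph{$\sigma$-admissible} if
\begin{equation}
\mu\geq\sqrt{|j|^2+\sigma^2\rho^2}.
\label{adm}
\end{equation}
Dust with specific charge $1/\sigma$ saturates this inequality in every frame.

In spherical symmetry write $\gamma=ds^2+r^2d\Omega^2$, $K=\omega\,ds^2+kr\,d\Omega^2$ and $D=Qr^{-2}\partial_s$, with $s$ increasing outwards. With a prime for $d/ds$, put
\begin{equation}
a=r',\qquad X=a+k,\qquad Y=a-k,\qquad f=XY.
\end{equation}
The outgoing and ingoing null expansions are $2X/r$ and $-2Y/r$. The Hawking mass $m$ and the total energy $\varpi$ of a sphere are
\begin{equation}
m=\frac r2(1-f),\qquad \varpi=\cM(r,|Q|)-\frac{rf}2 .
\end{equation}
Where there is no matter, $\varpi$ is the constant $M$ of the static solution. Equations (\ref{constraints}) become
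\begin{equation}
X'=\kappa+\omega X-4\pi r(\mu+j),\qquad
Y'=\kappa-\omega Y-4\pi r(\mu-j),\qquad Q'=4\pi r^2\rho,
\label{XY}
\end{equation}
where $\kappa=[G(r,|Q|)-f]/2r$.

We say that a sphere has a \emph{spherical interior} if spherically symmetric $\sigma$-admissible data extend inwards from it as far as a regular center, or as far as another sphere with $X\leq0$ or $Y\leq0$. The first case describes collapse, and the second a black hole that was already present. An \emph{extremal sphere} is a cross-section of a future extremal horizon, that is,
\begin{equation}
r=r_e(|Q|)>0,\qquad X=0,\qquad Y>0.
\end{equation}
As in Ref.~\cite{Reall}, the third law is the assertion that such a sphere has no interior.

\section{An obstruction to spherical interiors}
\label{nogo}

The obstruction compares $\varpi$ with a function of the charge.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $r_*>0$, let $\beta(q)$ be smooth for $q\geq0$ with $\beta(0)<0$, and put $F(r,q)=2r[\cM(r,q)-\beta(q)]$. Suppose that for $0<r\leq r_*$:}
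\begin{enumerate}
\item[(a)] \emph{$F_{qq}$ is positive and nonincreasing in $q\geq0$, and $F(r,\cdot)$ attains its minimum at some $q_m(r)>0$;}
\item[(b)] \emph{this minimum is nonnegative, and is positive for $r<r_*$;}
\item[(c)] \emph{$F_q^2\leq4\sigma^2F$ at $q=0$;}
\item[(d)] \emph{$G/\sqrt F$ is bounded on the set $r_*/2\leq r<r_*$, $0\leq q\leq q_m(r)$.}
\end{enumerate}
\emph{Then a sphere with $r=r_*$, $X\geq0$, $Y>0$ and $\varpi\leq\beta(|Q|)$ has no spherical interior.}

\medskip\noindent\emph{Proof.} We first extend (c) to $0\leq q\leq q_m$, by a variant of Glaeser's inequality \cite{Glaeser}. The function $P=4\sigma^2F-F_q^2$ satisfies
\begin{equation}
P_q=2F_q\,(2\sigma^2-F_{qq}).
\end{equation}
On $[0,q_m)$ we have $F_q<0$, and the last factor is nondecreasing. Hence $P_q$ changes sign at most once, from positive to negative. Since $P\geq0$ at both ends, $P\geq0$ on $[0,q_m]$.

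Put $\hat q=\min\{q,q_m(r)\}$ and $w(r,q)=\sqrt{F(r,\hat q)}/r$. Because $F_q=0$ at $q_m$, the function $w$ is $C^1$ for $r<r_*$, and
\begin{equation}
|w_q|\leq\frac\sigma r,\qquad (rw^2)_r=G(r,\hat q)\geq G(r,q).
\label{w}
\end{equation}
By (d), $p=w_r$ stays bounded as $r\to r_*$.

Place the given sphere at $s=0$, where $r'>0$. Let $I=(s_1,0]$ be the largest interval on which $r'>0$, and evaluate $w$ at $(r(s),|Q(s)|)$. This is a locally Lipschitz function on $I$. Equation (\ref{w}) gives, almost everywhere,
\begin{equation}
\kappa=pw+\frac{w^2-XY}{2r}-d,\qquad w'=\frac p2(X+Y)+\nu,
\end{equation}
with $d\geq0$ and $|\nu|\leq4\pi r\sigma|\rho|$. Introduce the symmetric matrices
\begin{equation}
V=\begin{pmatrix}X&w\\w&Y\end{pmatrix},\qquad
B=\frac12\begin{pmatrix}\omega&p\\p&-\omega\end{pmatrix}-\frac1{4r}\begin{pmatrix}Y&-w\\-w&X\end{pmatrix},\qquad
Z=\begin{pmatrix}4\pi r(\mu+j)+d&-\nu\\-\nu&4\pi r(\mu-j)+d\end{pmatrix}.
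\end{equation}
Equations (\ref{XY}) and the equation for $w'$ combine into
\begin{equation}
V'=BV+VB-Z.
\end{equation}
By Eq.~(\ref{adm}), $Z$ is positive semidefinite. For any solution of the linear equation $\psi'=-B\psi$ we therefore have
\begin{equation}
(\psi^TV\psi)'=-\psi^TZ\psi\leq0.
\label{spinor}
\end{equation}
This step is a spherically symmetric analogue of the spinor arguments of Refs.~\cite{GH,Reall}, with $w$ in the place of the Maxwell expression $|1-|Q|/r|$.

At $s=0$ the hypothesis $\varpi\leq\beta$ gives $r^2XY\geq F(r,|Q|)\geq r^2w^2$, so $V(0)$ is positive semidefinite. The value of $\psi$ at any one point is arbitrary, so Eq.~(\ref{spinor}) shows that $V$ is positive semidefinite on all of $I$. For $s<0$ this means
\begin{equation}
X>0,\qquad Y>0,\qquad f\geq w^2>0,\qquad r'\geq w.
\end{equation}
If $r(s_1)>0$, the last inequality gives $r'(s_1)>0$. Thus $I$ covers the whole slice, and no inner sphere has $X\leq0$ or $Y\leq0$. At a regular center we would have $f\to1$ and $Q\to0$. But $f\geq w^2\geq-2\beta(\hat q)/r$, which diverges there because $\beta(0)<0$. \hfill$\square$

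\section{Interiors made of charged dust}
\label{dust}

The converse construction is a smooth version of the charged shell used in Ref.~\cite{FH}.

\medskip\noindent\textbf{Lemma 2.} \emph{Consider the static solution $(M,Q)$ with $Q\geq0$, and a radius $r_1$ with $f(r_1)>0$. Put $y_1=r_1\sqrt{f(r_1)}$. Suppose that some $q\in[0,Q]$ has $r_e(q)<r_1$ and}
\begin{equation}
\cM(r_1,q)-\frac{[y_1+\sigma(Q-q)]^2}{2r_1}>\Mm(q).
\label{shell}
\end{equation}
\emph{Then the static slice near $r_1$ extends inwards to smooth, spherically symmetric, $\sigma$-admissible data on a ball. The matter is dust, and $Y>0$ everywhere. The ball contains a matter-free neighborhood of a horizon of charge $q$ and positive temperature.}

\medskip\noindent\emph{Proof.} Use $r$ as coordinate, choose functions $a>0$, $k\leq0$ and $Q(r)$, and set $\omega=k_r$. Then
\begin{equation}
j=0,\qquad 4\pi r^2\rho=aQ_r,\qquad 4\pi r^2\mu=m_r-r^2h(Q/r^2).
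\label{comoving}
\end{equation}
We work inwards from $r_1$.

In a layer $r_1-\delta\leq r\leq r_1$, take $k=0$ and let the charge fall smoothly and monotonically from $Q$ to $q$, being constant near both ends. With $y=ra$, the condition $\mu=\sigma\rho$ reads
\begin{equation}
\big(y+\sigma Q(r)\big)_r=\frac{rG+y^2/r}{2y}.
\end{equation}
The right side is bounded while $y$ lies between $y_1/2$ and $y_1+\sigma Q+1$. Hence for small $\delta$ the solution exists, and at the inner edge $y=y_1+\sigma(Q-q)+O(\delta)$. The value of $\varpi$ there tends to the left side of Eq.~(\ref{shell}) as $\delta\to0$. We fix $\delta$ so that $\varpi>\Mm(q)$.

Continue inwards without matter. The function $f=2[\cM(r,q)-\varpi]/r$ has a simple zero between $r_e(q)$ and $r_1-\delta$, which is the required horizon. We cross it by choosing $k\leq0$ with $f+k^2>0$ and setting $a=\sqrt{f+k^2}$.

Just inside the horizon $f<0$. There $a>0$ can be chosen freely, with $k=-\sqrt{a^2-f}$. Make $a$ equal to a small constant $a_0$ on a second thin layer, and let the charge fall to zero across it, with $m_r=r^2h+\sigma a_0Q_r$. The change in $m$ is $\sigma a_0q$ plus a term of the order of the thickness. So $f<0$ persists if $a_0$ and the thickness are small.

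Finally, continue with $Q=0$, with any positive nondecreasing $m(r)$ that is proportional to $r^3$ near $r=0$, and with any $k<0$ such that $f+k^2>0$ and $k=-\sqrt{2m/r}$ near $r=0$. This is neutral dust with a flat Friedmann center. \hfill$\square$

\medskip
These data are a slice of a smooth solution of the field equations. As in the Maxwell case \cite{Ori}, the evolution reduces to ordinary differential equations. Label each shell by its initial radius $\chi$, and keep $Q(\chi)$ and $\varpi(\chi)$ fixed. Let $\lambda(\chi)$ be a smooth function equal to $1/\sigma$ on the charged layers and to $0$ on the neutral core. Put $A=\lambda h'(Q/r^2)$ and $f=2[\cM(r,Q)-\varpi]/r$, and let a dot denote $\partial_\tau$. Solve
\begin{equation}
\dot r=k,\qquad \dot k=Aa-\kappa,\qquad \dot a=Ak,\qquad \dot\alpha=-A\Lambda,\qquad \Lambda=\frac{r_\chi-\alpha k}a,
\label{ode}
\end{equation}
with $\alpha=0$ at $\tau=0$. Near $\tau=0$ this defines the metric $-(d\tau+\alpha\,d\chi)^2+\Lambda^2d\chi^2+r^2d\Omega^2$.

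To verify the field equations, use the frame $n=\partial_\tau$, $e=\Lambda^{-1}(\partial_\chi-\alpha\partial_\tau)$. Its commutator gives $\nabla_nn=Ae$, which is the Lorentz force law, and $\nabla_en=\omega e$ with $\omega=\dot\Lambda/\Lambda$. The second and third of Eqs.~(\ref{ode}) are the $nn$ and $ne$ Einstein equations for the Hessian of $r$, and they imply $e(k)=\omega a$. They also conserve $a^2-k^2-f$ and $a+\lambda\cM_q$. Differentiating $a^2-k^2=f$ along $e$, we find that the remaining component, $e(a)-\omega k=\kappa-4\pi r\mu$, holds with
\begin{equation}
4\pi r^2\mu\Lambda\,a=\varpi_\chi-\cM_qQ_\chi .
\end{equation}
Let $N(\chi)$ be the initial value of $4\pi r^2\mu\Lambda$. Then $Q_\chi=\lambda N$ and $\varpi_\chi=(a+\lambda\cM_q)N$, so $4\pi r^2\mu\Lambda=N$ at all times. Thus rest mass and charge are conserved and $\rho=\lambda\mu$. The angular Einstein equation follows from the Bianchi identity, since $dr\neq0$.

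\section{Born-Infeld Lagrangian and its mass formula}
\label{bi}

For electric fields the BI Lagrangian is $b^2(1-\sqrt{1-E^2/b^2})$, and $h=b^2(\sqrt{1+D^2/b^2}-1)$. In all proofs we measure lengths in units of $1/b$, so that $b=1$. Then $h(D)\leq|D|$, and
\begin{equation}
G=1+2r^2-2\sqrt{r^4+q^2},\qquad
\cM_q=\int_r^\infty\frac{q\,ds}{\sqrt{s^4+q^2}},\qquad
\cM_{qq}=\int_r^\infty\frac{s^4\,ds}{(s^4+q^2)^{3/2}}.
\end{equation}
The two families of Ref.~\cite{PR} are recovered as follows. For $q>1/2$ we have $r_e^2=q^2-1/4$. For $q\leq1/2$ we have $r_e=0$, and $\Mm$ is the field energy of a point charge,
\begin{equation}
M_0(q)=\tfrac23K_0\,q^{3/2},\qquad K_0=\int_0^\infty\frac{dx}{\sqrt{1+x^4}}=1.8540\ldots
\end{equation}
In particular, small black holes can have an arbitrarily small mass-to-charge ratio.

We shall need two properties of the extremal mass:
\begin{equation}
\Mm'''(q)>0,\qquad \Mm'(q)>1\qquad(q>1/2).
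\label{third-derivative}
\end{equation}
Write $r=r_e(q)$ and $L^2=\sqrt{r^4+q^2}=r^2+1/2$, and use $dr/dq=q/r$. Successive differentiation gives
\begin{equation}
\Mm'=\cM_q,\qquad \Mm''=\cM_{qq}-\frac{q^2}{rL^2},\qquad
\Mm'''=\cM_{qqq}+\frac{q}{r^3L^6}\Big(\frac34r^4+\frac14r^2+\frac1{16}\Big).
\end{equation}
Using $s\leq(s^4+q^2)^{1/4}$, and then $rL\leq r^2+1/4$, we obtain
\begin{equation}
0<-\cM_{qqq}=3q\int_r^\infty\frac{s^4\,ds}{(s^4+q^2)^{5/2}}\leq\frac{3q}{5L^5}\leq\frac{q}{r^3L^6}\Big(\frac35r^4+\frac3{20}r^2\Big).
\end{equation}
Hence $\Mm'''>0$. As $q\to\infty$ we have $\Mm''\to0$ and $\Mm'\to1$. It follows that $\Mm''<0$ and $\Mm'>1$.

\section{Attainability of zero temperature}
\label{third}

Take $Q>0$ with $r_*=r_e(Q)>0$, so that $r_*/2$ is the irreducible mass of the extremal hole. Define
\begin{equation}
R(q)=\frac{2r_*\,[\cM(r_*,q)-\Mm(q)]}{(Q-q)^2},\qquad
\sigma_c(Q)^2=\sup_{0\leq q<Q}R(q).
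\label{sigmac}
\end{equation}
In the Maxwell theory $R\equiv1$, so $\sigma_c=1$, in agreement with Ref.~\cite{Reall}.

\medskip\noindent\textbf{Theorem 1.} \emph{In any theory satisfying Eq.~(\ref{class}):}
\begin{enumerate}
\item[(i)] \emph{If $\sigma>\sigma_c$, an extremal sphere of charge $Q$ has no spherical interior.}
\item[(ii)] \emph{If $\sigma<\sigma_c$, there is a smooth spherically symmetric solution with $\sigma$-admissible dust and a slice $\mathbb{R}^3$ on which a horizon of positive temperature lies inside an extremal sphere of charge $Q$. From that sphere onwards, the horizon and the exterior are exactly extremal.}
\item[(iii)] \emph{Unless $h=D^2/2$, we have $\sigma_c>1$ for all sufficiently large $Q$.}
\end{enumerate}
\emph{In the BI theory, (i) also holds for $\sigma=\sigma_c$, and the supremum in Eq.~(\ref{sigmac}) is a maximum over $0\leq q\leq1/2b$. Moreover, $\sigma_c>1$ for $bQ\geq1$, and}
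\begin{equation}
\lim_{bQ\to1/2}\sigma_c=\frac{\sqrt3}2,\qquad
\sigma_c=1+\frac1{3K_0^2\,bQ}+O\big((bQ)^{-2}\big)\quad(bQ\to\infty).
\label{limits}
\end{equation}

\noindent\emph{Proof of (i).} We apply Lemma~1 with
\begin{equation}
\beta(q)=\cM(r_*,q)-\frac{\sigma^2(Q-q)^2}{2r_*}.
\end{equation}
An extremal sphere has $\varpi=\beta(Q)$. Since $\sigma^2>R(0)=r_*^2/Q^2$, we have $\beta(0)<0$. Next,
\begin{equation}
F_{qq}=2r\Big[\frac{\sigma^2}{r_*}+\int_r^{r_*}h''(q/s^2)\,\frac{ds}{s^2}\Big]
\end{equation}
is positive and nonincreasing in $q$. Also $F_q<0$ at $q=0$ and $F_q\geq0$ at $q=Q$. So (a) holds with $0<q_m\leq Q$. For $q\leq Q$,
\begin{equation}
F=2r\,[\cM(r,q)-\Mm(q)]+\frac r{r_*}(Q-q)^2\,[\sigma^2-R(q)],
\label{split}
\end{equation}
where the last term is absent at $q=Q$. Both terms are nonnegative, and their sum vanishes only at $(r_*,Q)$. This gives (b). At $q=0$ a direct computation gives
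\begin{equation}
4\sigma^2F-F_q^2=4\sigma^2r\,(r_*-r)\Big(\frac{\sigma^2Q^2}{r_*^2}-1\Big)\geq0,
\end{equation}
which is (c). Near $(r_*,Q)$, where $G_r>0$, the first term of Eq.~(\ref{split}) is at least a positive constant times $(r-r_e(q))^2$, while $G=O(|r-r_e(q)|)$. This gives (d).

\medskip\noindent\emph{Proof of (ii).} Choose $q$ with $R(q)>\sigma^2$, which means $\beta(q)>\Mm(q)$. In the extremal solution let $r_1$ increase to $r_*$. Then $y_1\to0$, and the left side of Eq.~(\ref{shell}) tends to $\beta(q)$. Also $r_e(q)<r_*$. So Lemma~2 applies for some $r_1<r_*$.

Extend the data outwards without matter. Choose $k\leq0$, vanishing near $r_1$ and for large $r$, with $k(r_*)<0$, and set $a=\sqrt{f+k^2}$. This is the slice $dv/dr=1/(aY)$ of the extremal metric $-f\,dv^2+2\,dv\,dr+r^2d\Omega^2$. It crosses the future horizon at a finite advanced time $v$. The inner part evolves by Eqs.~(\ref{ode}), and the domain of dependence of the outer part is a region of the extremal solution.

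\medskip\noindent\emph{Proof of (iii).} Since $h=D^2/2+O(D^4)$, for large $Q$ we have $r_*=Q+O(1/Q)$. Therefore, uniformly for bounded $q$,
\begin{equation}
R(q)=1+\frac{2\,[q-\Mm(q)]}Q+O(Q^{-2}).
\label{largeQ}
\end{equation}
Equation (\ref{class}) gives $h\leq D^2/2$, and the inequality is strict for large $D$ unless the theory is Maxwell's. For small $q>0$ it follows that $\Mm(q)\leq\cM(q,q)<q$. Any such $q$ gives $R(q)>1$ for large $Q$.

\medskip\noindent\emph{Proof of the BI statements.} On $1/2<q\leq Q$ let $C(q)=\cM(r_*,q)-\Mm(q)$. Then $C(Q)=C'(Q)=0$, and
\begin{equation}
R(q)=2r_*\int_0^1(1-x)\,C''\big(Q-x(Q-q)\big)\,dx.
\end{equation}
By Eq.~(\ref{third-derivative}) and $\cM_{qqq}<0$, we have $C'''<0$. So $R$ is strictly decreasing on $(1/2,Q)$, and its maximum is attained in $[0,1/2]$. Since $\cM(r_*,q)-M_0(q)=r_*/2+O(q^{3/2})$, we have $R'(0)>0$ and hence $\sigma_c^2>R(0)$.

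Now let $\sigma=\sigma_c$. In Eq.~(\ref{split}) the first term is positive for $q\leq1/2$ and $r>0$, and the second is positive for $1/2<q<Q$. Thus $F$ again vanishes only at $(r_*,Q)$, and the proof of (i) applies unchanged.

The function $q-M_0(q)$ has its maximum $1/(3K_0^2)$ at $q=1/K_0^2<1/2$. With Eq.~(\ref{largeQ}) this gives the large-charge expansion in Eq.~(\ref{limits}).

For the other limit let $r_*\to0$, so that $Q=1/2+r_*^2+O(r_*^4)$. For $q\leq1/2$ we have $R=r_*(Q-q)^{-2}\int_0^{r_*}G\,dr$. This is $O(r_*^2)$ when $q\leq1/4$. For $q=1/2-xr_*^2\geq1/4$ it equals
\begin{equation}
\frac{2x+2/3}{(1+x)^2}+O(r_*^2),
\end{equation}
uniformly in $x\geq0$. The leading term has its maximum $3/4$ at $x=1/3$.

Finally, $h\geq D^2/2-D^4/8$ gives $\cM(r,q)\geq r/2+q^2/2r-q^4/40r^5$. For $q\leq1/2$ we obtain
\begin{equation}
(Q-q)^2\,[R(q)-1]\geq2Qq-2r_*M_0(q)-\frac14-\frac{q^4}{20r_*^4}.
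\end{equation}
Take $q=2/5$, for which $M_0<0.313$. For $Q\geq1$ the right side exceeds $0.8\,Q-0.626\,r_*-0.253$. This is positive at $Q=1$, and it increases with $Q$ because $dr_*/dQ\leq2/\sqrt3$. \hfill$\square$

\medskip
The proof identifies the optimal process. It starts from a black hole of the family $b|q|\leq1/2$ with almost vanishing irreducible mass, and adds the remaining charge in a single shell at the final horizon radius. Lemma~1 shows that no other distribution of matter does better, even with charges of both signs.

\section{Least energy at given charge}
\label{least}

The same two lemmas give the BI counterpart of the Gibbons-Hull inequality.

\medskip\noindent\textbf{Theorem 2.} \emph{In the BI theory let $0<\sigma\leq1$. Every sphere with $X\geq0$ and $Y>0$ that has a spherical interior satisfies}
\begin{equation}
\varpi>\sigma|Q|-\frac{\sigma^3}{3K_0^2\,b}.
\label{bps}
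\end{equation}
\emph{Conversely, if $|Q|\geq\sigma^2/(K_0^2b)$, every $M$ larger than the right side is the ADM mass of smooth, spherically symmetric, $\sigma$-admissible data on $\mathbb{R}^3$ with total charge $Q$ and compactly supported matter.}

\medskip\noindent\emph{Proof.} Put $\beta(q)=\sigma q-\sigma^3/(3K_0^2)$. This line is tangent to the convex function $M_0$ at $q_0=\sigma^2/K_0^2<1/2$. By Eq.~(\ref{third-derivative}) it lies strictly below $\Mm$ for $q>1/2$. Hence $F>0$ for all $r>0$ and $q\geq0$, which gives (b) and (d) of Lemma~1. We have $F_{qq}=2r\cM_{qq}$ and $F_q=2r(\cM_q-\sigma)$, and $\cM_q$ increases from $0$ to $\infty$ with $q$. This gives (a). At $q=0$ we find $4\sigma^2F-F_q^2=-8\sigma^2r\beta(0)>0$, which is (c). Equation (\ref{bps}) follows.

For the converse, take $Q\geq q_0$ and apply Lemma~2 with $q=q_0$. As $r_1\to\infty$ we have $y_1=r_1-M+O(1/r_1)$. So the left side of Eq.~(\ref{shell}) tends to $M-\sigma(Q-q_0)$. This exceeds $M_0(q_0)=\beta(q_0)$ exactly when $M>\beta(Q)$. \hfill$\square$

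\medskip
For $\sigma=1$ the sharp bound is $M>|Q|-c/b$, with $c=1/(3K_0^2)\approx0.097$. The deficit $c/b$ does not decay as $|Q|$ grows, although $|Q|-\Mm(|Q|)$ does.

\section{Many small Einstein-Born-Infeld charges}
\label{many}

A spherical configuration has room for only one small black hole, at its center. Without symmetry the charge can be divided among many small objects. Since $M_0\propto q^{3/2}$, their total energy can then be made negligible. The following result makes this precise.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\sigma>0$ be arbitrary. Consider the static BI solution $(M,Q)$ with $Q\neq0$, and a radius $r_1$ with $f(r_1)>0$. The static slice near $r_1$ extends inwards to smooth $\sigma$-admissible data on a compact manifold with no other boundary if and only if $m(r_1)>0$. In that case the manifold can be taken to be a ball containing a neighborhood of a Schwarzschild horizon.}

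\medskip\noindent\emph{Proof.} Suppose that $m(r_1)\leq0$ and that an extension exists. Since $m_r>0$, we have $m<0$ just inside $r_1$. Continue outwards from there with $K=0$ and a nondecreasing $m(r)$ that becomes a negative constant. The result is a complete, asymptotically flat data set that satisfies the dominant energy condition and has negative ADM energy. This contradicts the positive energy theorem \cite{SY,Witten}.

Now let $m(r_1)>0$ and $Q>0$. The construction has three steps.

\emph{A spherical background.} On a thin layer $[r_2,r_1]$ take $K=0$. Let the charge $Q_0(r)$ rise from $0$ to $Q$, with $dQ_0/dr$ supported in the interior of a closed interval $J\subset(r_2,r_1)$. Choose $m$, with the given value at $r_1$, so that
\begin{equation}
r^2h(Q_0/r^2)\leq m_r\leq Q+2,\qquad m_r\geq Q+1\ \text{ on }J,
\end{equation}
with equality in the first relation near both ends of the layer. This is possible because $r^2h\leq Q_0$. If the layer is thin, then $0<m<r/2$ throughout. Near $r_2$ the data are Schwarzschild with positive mass, and Lemma~2 with zero charge fills them in. The resulting data are admissible except possibly where $Q_0$ varies.

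The layer is conformally flat. For $\gamma=u^4\delta$, $K=0$ and $D=u^{-6}\cD$, the bound $h(D)\leq|D|$ shows that Eq.~(\ref{adm}) follows from the Euclidean inequality
\begin{equation}
-2\Delta u\geq u\,|\cD|+\frac{\sigma\,|\mathrm{div}\,\cD|}u.
\label{goal}
\end{equation}
On the annulus $\mathcal{A}$ corresponding to $J$ we have $\mathrm{Scal}_\gamma=4m_r/r^2>4|D|$. So the background $(u_0,\cD_0)$ satisfies
\begin{equation}
-2\Delta u_0\geq u_0|\cD_0|+c_0\quad\text{on }\mathcal{A}
\label{slack}
\end{equation}
for some $c_0>0$. We shall achieve Eq.~(\ref{goal}) by a change supported in the interior of $\mathcal{A}$. Below, $\ell$ and $\epsilon<\ell/16$ are small lengths, and $C$ denotes constants independent of $\ell$, $\epsilon$ and $\sigma$.

\emph{Concentrating the charge.} Let $x_i$ be the points of the lattice $\ell\mathbb{Z}^3$. Let $\phi_i\geq0$ be a smooth partition of unity, with $\phi_i$ supported in the open cube of side $2\ell$ centered at $x_i$. Define
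\begin{equation}
4\pi q_i=\int\phi_i\,\mathrm{div}\,\cD_0\,d^3x,\qquad 0\leq q_i\leq C\ell^3,
\end{equation}
and keep only the indices with $q_i>0$. For small $\ell$ their cubes lie in the interior of $\mathcal{A}$.

Write $z=|x-x_i|$ and $t=\sqrt{z^2+\epsilon^2}$. Fix a smooth nondecreasing function $\theta$ that vanishes below $1/16$ and equals $1$ above $1/8$. The function $q_i\theta'(z/\ell)/(\ell z^2)-\phi_i\,\mathrm{div}\,\cD_0$ is bounded by $C$, is supported in the cube, and has zero integral. Integrating successively in the three coordinates, as in the Poincar\'e lemma for compact supports, we write it as $\mathrm{div}\,W_i$. Here $W_i$ is smooth, is supported in the cube, and obeys $|W_i|\leq C\ell$.

Choose a smooth nondecreasing function $\vartheta(z)$ that vanishes for $z\leq\epsilon$ and equals $1$ for $z\geq\ell/16$, with $z\vartheta'\leq\eta=2/\ln(\ell/16\epsilon)$. Set
\begin{equation}
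\cD=\cD_0+\sum_i\Big\{W_i+q_i\,[\vartheta(z)-\theta(z/\ell)]\,\frac{x-x_i}{z^3}\Big\}.
\end{equation}
Then $\mathrm{div}\,\cD=\sum_iq_i\vartheta'/z^2$. Each charge $q_i$ is now spread over a logarithmically long range of scales. Inside the balls $z\leq\ell/4$ we have
\begin{equation}
|\cD-\cD_0|\leq C\ell+\frac{C\ell^3}{t^2},\qquad |\mathrm{div}\,\cD|\leq\frac{C\ell^3\eta}{t^3}.
\label{Dbounds}
\end{equation}
Outside them, $|\cD-\cD_0|\leq C\ell$ and $\mathrm{div}\,\cD=0$.

\emph{Concentrating the curvature.} We use a compactly supported conformal change, in the spirit of Lohkamp's local deformations of scalar curvature \cite{Lohkamp}. Fix a cutoff $\zeta\geq0$ that equals $1$ below $1/4$ and vanishes above $1/2$. Set
\begin{equation}
u=u_0+v,\qquad v=\sum_i\ell^3\,t^{-1/2}\,\zeta(z/\ell).
\end{equation}
The terms of this sum do not overlap. Outside the balls $z\leq\ell/4$ we have $v\leq C\ell^{5/2}$ and $|\Delta v|\leq C\ell^{1/2}$. So Eq.~(\ref{goal}) follows there from Eq.~(\ref{slack}) when $\ell$ is small.

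Inside a ball, $v=\ell^3t^{-1/2}$ and $t\leq\ell$, and
\begin{equation}
-2\Delta v=\ell^3\,\frac{3t^2-\frac52z^2}{t^{9/2}}\geq\frac v{2t^2}.
\label{hardy}
\end{equation}
By Eq.~(\ref{Dbounds}) and $u\geq v$,
\begin{align}
u|\cD|&\leq u_0|\cD_0|+C\ell+Cv+C(1+v)\frac{\ell^3}{t^2}
\leq u_0|\cD_0|+C\ell+C\ell^{1/2}\frac v{t^2},\\
\frac{\sigma|\mathrm{div}\,\cD|}u&\leq\frac{C\sigma\eta}{t^{5/2}}=\frac{C\sigma\eta}{\ell^3}\,\frac v{t^2}.
\end{align}
First fix $\ell$ so that $C\ell\leq c_0$ and $C\ell^{1/2}\leq1/4$. Then choose $\epsilon$ so small that $C\sigma\eta\leq\ell^3/4$. Adding Eqs.~(\ref{slack}) and (\ref{hardy}) gives Eq.~(\ref{goal}). \hfill$\square$

\medskip
The matter in this layer is charged dust of specific charge $1/\sigma$ together with neutral dust, both initially at rest. Near each $x_i$ the geometry is a long, thin cylinder with a smooth cap. On an exact cylinder $u\propto z^{-1/2}$, and the condition $-2\Delta u\geq u|\cD|$ reads $q_i\leq1/2$. This is again the inequality that separates the two families of black holes.

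Theorem~3 has two immediate consequences. First, in an extremal solution $0<f(r_1)<1$ for $r_1$ slightly below $r_e$. Attaching the exterior used in Theorem~1(ii), we see that \emph{for every $\sigma$ and every $b|Q|>1/2$, an extremal horizon has a smooth $\sigma$-admissible compact interior that contains trapped surfaces}. Second, for any $M>0$ we have $0<f(r_1)<1$ at large $r_1$. Hence \emph{for every $\sigma$, every pair $(M,Q)$ with $M>0$ is realized by smooth $\sigma$-admissible data on $\mathbb{R}^3$}.

\section{Discussion}
\label{disc}

The two families identified in Ref.~\cite{PR} are not dynamically independent. Only the large family contains zero-temperature states, but the small family decides whether they can be reached. In spherical symmetry the mass formula gives the complete answer through Eq.~(\ref{sigmac}). The threshold is continuous in $b|Q|$ and has finite limits at both ends, so a single value of $\sigma$ protects all extremal holes against spherical processes. The Maxwell value $\sigma=1$ protects those with $b|Q|$ close to $1/2$, and none with $b|Q|\geq1$.

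This is notable because the field outside a large extremal hole is weak and almost Maxwellian. The third law nevertheless depends on the strong-field regime, through the energies of the smallest charged objects. In spherical symmetry the Maxwell results are recovered continuously as $b\to\infty$. Without symmetry the limit is singular: the theorems of Refs.~\cite{GH,Reall} hold at $b=\infty$, while for finite $b$ no inequality of the form (\ref{adm}) restores them. The mechanism complements the discharge of large holes by small ones considered in Ref.~\cite{RT2}, with the small objects now supplying the charge.

Our analysis is classical, and Hawking fluxes, which violate Eq.~(\ref{adm}), lie outside it. In the spherical examples we evolved the dust in a neighborhood of the initial slice, and we did not determine its remote past. Theorem~3 concerns initial data. It provides the compact interiors that Reall's theorem forbids in the Maxwell case, but we have not studied their evolution. It would be interesting to know whether they can arise from collapse without initial trapped surfaces, and whether a bound on the matter density restores a third law without symmetry.

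\end{document}
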